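\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\fp}{{\mathfrak{p}}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bH}{{\mathbf{H}}}
\newcommand{\bK}{{\mathbf{K}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cU}{{\mathcal{U}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\End}{{\operatorname{End}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\PSL}{{\operatorname{L}}}
\newcommand{\PSU}{{\operatorname{U}}}
\newcommand{\tr}{{\operatorname{tr}}}
\newcommand{\tw}[1]{{}^#1\!}
\let\al=\alpha
\let\eps=\varepsilon
\let\la=\lambda

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
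\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Simple endotrivial modules and $p$-rank]
{Simple endotrivial modules\\ and the rank of Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Lassueur, Malle and Schulte bounding
the $p$-rank of quasi-simple groups that have a faithful simple endotrivial
module. Their search for zeros of irreducible characters is largely replaced
by two computations with central characters, one on involutions and one on
unipotent elements.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Fix an algebraically closed field $k$ of characteristic $p>0$ and a finite
group $G$ of order divisible by $p$. A $kG$-module $V$ is \emph{endotrivial}
when $\End_k(V)$ is the direct sum of the trivial module and a projective
module. For groups of $p$-rank at least~2, Robinson \cite{Rob} reduced the
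study of non-monomial simple endotrivial modules to quasi-simple groups.
Lassueur, Malle and Schulte conjectured that a quasi-simple group has a
faithful simple endotrivial module only if its $p$-rank is at most~2. Their
main theorem \cite[Thm.~1.2]{LMS} establishes the following cases.

\begin{thm}   \label{thm:main}
 Suppose that the quasi-simple group $G$ has a faithful simple endotrivial
 $kG$-module, and put $S=G/Z(G)$. Then $G$ has $p$-rank at most~$2$, provided
 that one of the following holds:
 \begin{enumerate}
  \item[\rm(a)] $p=2$;
  \item[\rm(b)] $S$ is alternating;
  \item[\rm(c)] $S$ is sporadic;
  \item[\rm(d)] $S$ is of Lie type in characteristic $p$; or
  \item[\rm(e)] $S$ is of exceptional Lie type.
 \end{enumerate}
\end{thm}

The remaining cases of the conjecture were later settled in \cite{LM,LuM}.
The aim of this note is a shorter proof of Theorem~\ref{thm:main}. We do not
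revisit the classification in $p$-rank at most~2 which is also carried out
in \cite{LMS}. Like that paper, we pass to characteristic zero by means of
\cite[Thm.~1.3]{LMS}, which we prove as well:

\begin{thm}   \label{thm:lift}
 For any $p$-modular system $(K,\cO,k)$, every endotrivial $kG$-module is the
 reduction of an endotrivial $\cO G$-lattice.
\end{thm}

The character $\chi$ of such a lattice has absolute value~1 on $p$-singular
elements. The method of \cite{LMS}, continued in \cite{LM,LuM}, is to go
through the irreducible characters of each group and exclude them, mostly by
exhibiting a zero. For Theorem~\ref{thm:main} this involves hook
combinatorics, spin characters, Weyl's dimension formula, the lists of
unipotent characters and their Harish-Chandra restrictions, maximal tori
chosen type by type, generic character tables and decomposition matrices.

We use instead that $\chi$ takes \emph{one and the same} value on most
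$p$-singular elements, and feed this into the central character of $\chi$.
For $p=2$ it follows in a few lines, without the classification of finite
simple groups, that all involutions of $G$ are conjugate
(Proposition~\ref{prop:inv}). For groups of Lie type over $\FF_q$ in cross
characteristic, the sum of all unipotent elements yields a congruence
$q^m\equiv\pm1\pmod{|G|_p}$, with $m$ positive and at most the number of roots
(Corollary~\ref{cor:cong}). In the cases we need, $|G|_p$ is too large for
this. Both arguments treat all irreducible characters at once. Tables of
ordinary characters still enter for $\tw2G_2(q)$ and for the finitely many
groups in Section~\ref{sec:spor}, but no decomposition numbers are used.

Several ingredients have earlier sources. The lifting argument is Alperin's
\cite{Al01}, run with a prescribed determinant. Lemma~\ref{lem:tau} is a form
of Dade's Brauer quotient construction \cite{Da} and is related to Balmer's
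weak homomorphisms \cite{Ba}. Characters whose values on $p$-singular elements
are roots of unity, or are constant, were studied in \cite{NR} and \cite{PZ}.
Multiplying non-conjugate involutions is a classical device of Brauer--Fowler
and Thompson. That the sum of the unipotent elements acts by a power of the
defining prime, up to sign, is a theorem of Alvis \cite{Alv}.

The general arguments are in Section~\ref{sec:pre}. Section~\ref{sec:alt}
treats alternating groups, Sections~\ref{sec:def} and~\ref{sec:cross} treat
groups of Lie type, and Section~\ref{sec:spor} deals with the sporadic groups
and completes the proof.

\section{Preliminaries} \label{sec:pre}

Let $V$ be endotrivial. Then $(\dim V)^2\equiv1\pmod p$, so
$\End_k(V)=k\oplus\fsl(V)$, where $\fsl(V)$ is the kernel of the trace. By the
Krull--Schmidt theorem $\fsl(V)$ is projective.

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
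Put $n=\dim V$, let $\fp$ be the maximal ideal of $\cO$, and lift the
determinant of $V$ to a homomorphism $\delta:G\to\cO^\times$. Suppose that
$\rho_i:G\to\GL_n(\cO/\fp^i)$ lifts $V$ and has determinant $\delta$. Choose
preimages $\rho(g)\in\GL_n(\cO/\fp^{i+1})$ of the $\rho_i(g)$ with determinant
$\delta(g)$. Then $\rho(g)\rho(h)\rho(gh)^{-1}$ is a 2-cocycle with values in
the kernel of $\SL_n(\cO/\fp^{i+1})\to\SL_n(\cO/\fp^i)$, which is the
$G$-module $\fsl(V)$. As $H^2(G,\fsl(V))=0$, we can correct $\rho$ to a
homomorphism $\rho_{i+1}$ that lifts $\rho_i$ and has determinant $\delta$. In
the limit we get a lattice $L$ lifting $V$. Finally
$\End_\cO(L)=\cO\oplus\fsl(L)$, and $\fsl(L)$ is projective because its
reduction is.
\end{proof}

Define a class function $\tau:G\to k$ by $\tau(g)=\tr(g,V)/\dim V$. It takes
the value~1 on $p$-elements.

\begin{lem}   \label{lem:tau}
 For each $p$-element $x\ne1$, the restriction of $\tau$ to $C_G(x)$ is a
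 homomorphism to $k^\times$.
\end{lem}

\begin{proof}
Put $A=\End_k(V)$. The transfer map $f\mapsto\sum_{y\in\langle x\rangle}yfy^{-1}$
kills the scalars, and it maps the free $k\langle x\rangle$-module $\fsl(V)$
onto its fixed points $\fsl(V)^x$. Its image is an ideal of
$A^x=k\oplus\fsl(V)^x$. So the projection $f\mapsto\tr(f)/\dim V$ from $A^x$
to $k$ is an algebra homomorphism.
\end{proof}

\emph{For the rest of the paper we assume that $G$ is quasi-simple, that $V$
is faithful, simple and endotrivial, and that a Sylow $p$-subgroup $P$ of $G$
has rank at least~$3$.} Then $\dim V>1$ and $p\nmid|Z(G)|$, so $P$ is
isomorphic to a Sylow $p$-subgroup of $S=G/Z(G)$. We lift $V$ to the ring
$\cO$ of Witt vectors of $k$. The character $\chi$ of the lift is irreducible
since $V$ is simple. Congruences between character values are taken in the
ring of algebraic integers.

\begin{lem}   \label{lem:val}
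 We have $|\chi(g)|=1$ for all $p$-singular $g\in G$, and there is a sign
 $\eps$ such that:
 \begin{enumerate}
  \item[\rm(a)] $\chi(g)=\eps$ if $g$ is $p$-singular and $\tau(g)=1$;
  \item[\rm(b)] $\chi(y)\equiv\eps\pmod{|C_G(y)|_p}$ if $y$ is $p$-regular and
   $\tau(y)=1$.
 \end{enumerate}
 In particular, $\chi(1)\equiv\eps\pmod{|P|}$.
\end{lem}

\begin{proof}
The character $\chi\bar\chi-1$ is afforded by a projective lattice. Hence
$\chi(1)^2\equiv1\pmod{|P|}$, and $\chi(g)\overline{\chi(g)}=1$ for
$p$-singular $g$. By Kronecker's theorem the cyclotomic integer $\chi(g)$ is
then a root of unity. It lies in $\cO$ and reduces to $\tau(g)\chi(1)$. As
$\cO$ is unramified, a root of unity in $1+p\cO$ equals $1$ if $p$ is odd, and
$\pm1$ if $p=2$. For odd $p$ this proves~(a), with $\eps\equiv\chi(1)\pmod p$.

Let $p=2$, so that $\chi(g)=\pm1$ for the elements $g$ in~(a). Define $\eps$
by $\eps\equiv\chi(1)\pmod4$. Then $|P|/2$ divides $\chi(1)-\eps$. We show
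that $\chi(x)=\eps$ for $1\ne x\in P$, by induction on the order $o(x)$. The
group $\langle x\rangle$ meets an elementary abelian subgroup of order~8 of
$P$ in at most two elements, so $o(x)\le|P|/4$. Thus $c=(\chi(1)-\eps)/o(x)$
is an even integer. Being rational, $\chi(x)$ is the value of $\chi$ at every
generator of $\langle x\rangle$, so by induction
$$\chi|_{\langle x\rangle}
  =\eps\cdot1+c\cdot\mathrm{reg}+\tfrac12(\chi(x)-\eps)(1-\sigma).$$
Here $\mathrm{reg}$ is the regular character and $\sigma=\det(\mathrm{reg})$
is the linear character of order~2. Since $G$ is perfect, $\det\chi=1$, and
this forces $\chi(x)=\eps$. Now let $g$ be as in~(a) and let $r$ be an odd
prime. The $r'$-part $g'$ of $g$ is again as in~(a), by Lemma~\ref{lem:tau},
and $\chi(g)\equiv\chi(g')\pmod r$. So $\chi(g)=\chi(g')$. Removing the odd
primes one at a time gives~(a).

For~(b) let $R$ be a Sylow $p$-subgroup of $C_G(y)$. By~(a),
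$$\frac1{|R|}\sum_{x\in R}\chi(xy)=\eps+\frac{\chi(y)-\eps}{|R|}.$$
The left hand side is the trace of $y$ on the $R$-fixed points, hence an
algebraic integer.
\end{proof}

\begin{prop}   \label{prop:inv}
 If $p=2$, then $G$ and $S$ each have a single class of involutions.
\end{prop}

\begin{proof}
Suppose that $s,t\in G$ are non-conjugate involutions. For any $g\in G$ the
element $st^g$ has even order, and its odd part $y$ is inverted by $s$.
Lemma~\ref{lem:tau} gives $\tau(y)=\tau(y^{-1})=\tau(y)^{-1}$, so
$\tau(st^g)=\tau(y)=1$. Therefore $\chi(st^g)=\eps$. As the class sum of $t$
acts by a scalar,
$$\frac1{\chi(1)}=\frac{\chi(s)\chi(t)}{\chi(1)}
  =\frac1{|G|}\sum_{g\in G}\chi(st^g)=\eps,$$
contrary to $\chi(1)>1$. The claim for $S$ follows since $|Z(G)|$ is odd.
\end{proof}

\begin{lem}   \label{lem:real}
 If $\chi$ is real, then $p$ is odd and $\eps=1$.
\end{lem}

\begin{proof}
The simple module $V$ is then self-dual. For $p=2$ a non-trivial self-dual
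simple module has even dimension (Fong \cite{Fo}), while $\chi(1)$ is odd. So
$p$ is odd. Let $E\le P$ be elementary abelian of order $p^2$. By Dade
\cite{Da}, there is a unique $i\in\ZZ$ with
$V|_E\cong\Omega^i(k)\oplus\text{(free)}$. Duality changes the sign of $i$, so
$i=0$ and $\chi(1)\equiv1\pmod p$.
\end{proof}

Below we take $p$-ranks, Schur multipliers and classes of involutions of
simple groups from \cite[\S\S4.5, 4.10, 5.3, 5.6, 6.1]{GLS}. We count
$\tw2F_4(2)'$ as sporadic, and we regard $B_2(2)'$, $G_2(2)'$, $\tw2G_2(3)'$
as $\fA_6$, $\PSU_3(3)$, $\PSL_2(8)$.

\section{Covering groups of alternating groups} \label{sec:alt}

\begin{prop}   \label{prop:alt}
 The group $S$ is not alternating.
\end{prop}

\begin{proof}
Let $S=\fA_n$. If $p=2$ then $n\ge8$, against Proposition~\ref{prop:inv}. So
$p$ is odd and $n\ge3p$. Let $x\in G$ be a $p$-element mapping to a $p$-cycle.
It centralises the preimage of the group $\fA_{n-p}$ on the remaining points.
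This preimage is perfect and contains $Z(G)$, and $\tau$ is trivial on it by
Lemma~\ref{lem:tau}. Since $z\in Z(G)$ acts on $V$ as the scalar $\tau(z)$, we
get $G=\fA_n$. Moreover $\chi(xy)=\eps$ for all $y\in\fA_{n-p}$.

Let $\chi_\la\in\Irr(\fS_n)$ lie over $\chi$, and put $\psi(y)=\chi_\la(xy)$
for $y\in\fS_{n-p}$. On $\fA_{n-p}$ this function is constant, equal to $\eps$
or $2\eps$. By the Murnaghan--Nakayama rule $\psi=\sum\pm\chi_\mu$, where
$\mu$ runs over the partitions obtained from $\la$ by removing a rim $p$-hook.
So some $\mu$ is a row or a column. After conjugating $\la$ if necessary, we
have $\la_1\ge n-p\ge2p$.

At most $p$ boxes of $\la$ lie below the first row, and at least one does, as
$\chi\ne1$. Hence $\la$ has just two rim $p$-hooks. One leaves $(n-p)$, and
the other leaves $\nu=(\la_1-p,\la_2,\ldots)$. Thus $\psi=\chi_\nu\pm1$, and
$\chi_\nu$ is constant on $\fA_{n-p}$. This is absurd, since $\nu$ is neither
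a row nor a column.
\end{proof}

\section{Groups of Lie type in defining characteristic} \label{sec:def}

\begin{prop}   \label{prop:def}
 The group $S$ is not of Lie type in characteristic $p$.
\end{prop}

\begin{proof}
Suppose it is. The exceptional part of the Schur multiplier of $S$ is a
$p$-group, so $G$ is a quotient of the finite group of simply connected type.
By the theorem of Curtis and Richen \cite[Thm.~6.12]{CE}, the $P$-fixed points
of any simple $kG$-module are one-dimensional. Applying this to $V$ and $V^*$,
we see that $V|_P$ has simple socle and simple head. In particular $V|_P$
embeds into $kP$. As $1<\dim V\equiv\pm1\pmod{|P|}$, its image is the radical
of $kP$. The head of this radical is $k\otimes_{\FF_p}P/\Phi(P)$, so $P$ is
cyclic, a contradiction.
\end{proof}

\section{Groups of Lie type in cross characteristic} \label{sec:cross}

Let $\bH$ be a simple simply connected algebraic group defined over $\FF_q$,
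where $p\nmid q$, with Frobenius map $F$, Weyl group $W$ and $2N$ roots. Put
$H=\bH^F$ and let $\cU$ be the set of unipotent elements of $H$. By
Steinberg's theorem $|\cU|=q^{2N}$.

\subsection{Auxiliary results}
The first statement is a known refinement of the result of Alvis \cite{Alv}.
We recall how it follows from the standard facts in \cite[\S\S2--3]{Ge}.

\begin{prop}   \label{prop:sum}
 For each non-linear $\rho\in\Irr(H)$ there is an integer $m$ with
 $1\le m\le2N$ and
 $$\sum_{u\in\cU}\rho(u)=\pm q^{2N-m}\rho(1).$$
\end{prop}

\begin{proof}
For $w\in W$ let $T_w\le H$ be a maximal torus of type $w$, with
Deligne--Lusztig characters $R_w^\theta$, and put
$f_w=\sum_\theta\langle\rho,R_w^\theta\rangle$. The order polynomials give
$|H:T_w|=q^N\Psi_w(q)$, where $\Psi_w$ is a product of cyclotomic polynomials
with $X^N\Psi_w(X^{-1})=(-1)^{l(w)}\Psi_w(X)$. The degree polynomial of $\rho$
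is
$$D=\frac1{|W|}\sum_{w\in W}(-1)^{l(w)}f_w\Psi_w,$$
and $D(q)=\rho(1)$. The characteristic function of $\cU$ is
$|W|^{-1}\sum_{w,\theta}|T_w|^{-1}R_w^\theta$, so
$$\sum_{u\in\cU}\rho(u)=\frac{q^N}{|W|}\sum_{w\in W}f_w\Psi_w(q)
  =q^{2N}D(q^{-1}).$$
By Lusztig's Jordan decomposition, $D$ is the product of a power $X^{a_\rho}$
and of cyclotomic polynomials, divided by a positive integer (see
\cite[\S\S2.3, 2.6]{GM} and \cite[\S\S13.7--13.9]{Ca}). Hence
$D(q^{-1})=\pm q^{-m}D(q)$ with $m=a_\rho+\deg D\le2N$. Since $\rho(1)>1$, the
polynomial $D$ is not constant, and so $m\ge1$.
\end{proof}

For odd $p$ let $d$ be the order of $q$ modulo $p$, and let $a$ be the
multiplicity of the cyclotomic polynomial $\Phi_d$ in the order polynomial of
$H$. In the rest of this subsection we assume that $G$ is a quotient of $H$
and that one of the following holds:
\begin{enumerate}
 \item[(I)] $p=2$ and $S$ is $\PSL_4(q)$, $\PSU_4(q)$ or $G_2(q)$; or
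 \item[(II)] $p$ is odd and $(H,d)$ occurs in Table~\ref{tab:exc}.
\end{enumerate}
We identify $\cU$ with its bijective image in $G$, and view $\tau$ and $\chi$
also as functions on $H$.

\begin{table}[htbp]
 \caption{Exceptional groups with $a\ge3$}   \label{tab:exc}
\[\begin{array}{|r|r|l|}
\hline
 H& 2N& (d,a)\\
\hline\hline
 F_4(q)&      48& (1,4),\ (2,4)\\
 E_6(q)&      72& (1,6),\ (2,4),\ (3,3)\\
 \tw2E_6(q)&  72& (1,4),\ (2,6),\ (6,3)\\
 E_7(q)&     126& (1,7),\ (2,7),\ (3,3),\ (6,3)\\
 E_8(q)&     240& (1,8),\ (2,8),\ (3,4),\ (4,4),\ (6,4)\\
\hline
\end{array}\]
\end{table}

\begin{lem}   \label{lem:unip}
 If $u\in\cU$ and $p$ divides $|C_G(u)|$, then $\tau(u)=1$.
\end{lem}

\begin{proof}
As $|Z(H)|$ is prime to $q$, the element $u$ centralises a non-central
$p$-element $x\in H$. The group $\bC=C_\bH(x)$ is connected reductive, and
$\tau$ is a homomorphism on $\bC^F$. The unipotent elements of $\bC^F$
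generate a central product of groups $K$ of Lie type, one for each $F$-orbit
of simple components of $\bC$. We show that $\tau|_K=1$ for each $K$. This is
clear if $K$ is perfect, and hence if $q\ge4$. Otherwise $K$ comes from an
$F$-stable component $\bK$ and has type $A_1(3)$, $\tw2A_2(2)$, $A_1(2)$ or
$B_2(2)$.

In the first two cases let $\bT$ be an $F$-stable maximal torus of $\bC$. Its
character group is the weight lattice $\Lambda$ of $\bH$. We may assume that
the root lattice $\Lambda_0$ of $\bK$ is spanned by a simple root $\al$ of
$\bH$, respectively by two adjacent simple roots $\al_1,\al_2$. Then
$\Lambda/\Lambda_0$ is torsion-free. Indeed, otherwise $\Lambda$ would contain
$\al/2$, respectively $(\al_1-\al_2)/3$. But in our types $\al$ has odd
pairing with some coroot, and $\al_1-\al_2$ has pairing $\pm1$ or $\pm2$ with
the coroot of a neighbouring node. So the kernel of the action of $\bT$ on
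$\bK$ is connected, and by Lang's theorem $\bT^F$ induces all diagonal
automorphisms of $K$. These fix $\tau|_K$, but they fix no non-trivial
character of $K/[K,K]$, which is $C_3$, respectively $C_2\times C_2$. Thus
$\tau|_K=1$.

In the last two cases $q=2$, so (II) holds with $p\in\{3,5,7\}$, and $K$ is
generated by root elements of $H$. Root elements of a given length are
conjugate in $H$. So it suffices to find one of each length in a perfect
subgroup that centralises a non-central $p$-element. For $p=3,7$ use the
factors of $\SL_3(2)\times\SL_3(2)\le F_4(2)\le H$. The first contains long
root elements of $H$, and the second contains short root elements of $F_4(2)$.
For $p=5$ we have $H=E_8(2)$, and we use the first factor of
$\SL_3(2)\times E_6(2)$.
\end{proof}

\begin{cor}   \label{cor:cong}
 We have $q^m\equiv\pm1\pmod{|P|}$ for some $m$ with $1\le m\le2N$.
\end{cor}

\begin{proof}
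By Lemmas~\ref{lem:unip} and~\ref{lem:val}(b), $|P|$ divides
$|G:C_G(u)|\,(\chi(u)-\eps)$ for every $u\in\cU$. Summing over the unipotent
classes gives
$$\pm q^{2N-m}\chi(1)=\sum_{u\in\cU}\chi(u)\equiv\eps q^{2N}\pmod{|P|},$$
with $m$ as in Proposition~\ref{prop:sum}. Now use
$\chi(1)\equiv\eps\pmod{|P|}$.
\end{proof}

\subsection{The prime $2$}

\begin{prop}   \label{prop:two}
 If $p=2$ and $S$ is of Lie type in odd characteristic, then $S$ is
 $\PSU_4(3)$ or $G_2(3)$.
\end{prop}

\begin{proof}
The groups $\PSL_2(q)$, $\PSL_3(q)$ and $\PSU_3(q)$ have 2-rank~2. So by
Proposition~\ref{prop:inv} and \cite[Table~4.5.1]{GLS}, $S$ is one of
$\PSL_4(q)$, $\PSU_4(q)$, $G_2(q)$, $\tw3D_4(q)$ or $\tw2G_2(q)$. The last two
have trivial multiplier and are excluded by Lemma~\ref{lem:real}: all
characters of $\tw3D_4(q)$ are real \cite[Thm.~1.2]{TZ}, and $\tw2G_2(q)$ has
only one non-trivial irreducible character with value $\pm1$ on involutions
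\cite{Wa}, which is therefore real.

Suppose that $S$ is neither $\PSU_4(3)$ nor $G_2(3)$. Then it has no
exceptional multiplier, so we are in case~(I), where $2N=12$. Put
$t=(q^2-1)_2\ge8$. The order formulas give $|P|\ge t^2$. But for
$1\le m\le12$,
$$(q^m\pm1)_2\le\tfrac12(q^{2m}-1)_2=\tfrac12\,t\,m_2\le4t<t^2,$$
which contradicts Corollary~\ref{cor:cong}.
\end{proof}

\subsection{Exceptional groups at odd primes}

\begin{prop}   \label{prop:odd}
 If $p$ is odd and $S$ is of exceptional Lie type in characteristic different
 from $p$, then $p=3$ and $S$ is $F_4(2)$ or $\tw2E_6(2)$.
\end{prop}

\begin{proof}
The Suzuki and Ree groups, $G_2(q)$ and $\tw3D_4(q)$ have $p$-rank at most~2.
For the other types the $p$-rank is at most $a$ \cite[Thm.~4.10.3]{GLS}, so
$(H,d)$ occurs in Table~\ref{tab:exc}. Among these groups only $F_4(2)$ and
$\tw2E_6(2)$ have an exceptional multiplier, and for them the table forces
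$p=3$.

Otherwise we are in case~(II). Let $m$ be as in Corollary~\ref{cor:cong} and
put $p^b=(q^d-1)_p$. Then $d$ divides $2m$, and $|P|$ divides
$(q^{2m}-1)_p=p^b\,m_p$. If $p=3$, then $|P|\ge|F_4(q)|_3=3^{4b+2}$, so
$m\ge3^5>240$. If $p\ge5$, then $|P|\ge p^{ab}$. Since $d$ divides $p-1$, we
get
$$m\ge \frac{d}{\gcd(d,2)}\,p^{a-1}\ge\begin{cases}
   5^{a-1}& \text{if } d=1,2,\\
   3\cdot7^{a-1}& \text{if } d=3,6,\\
   2\cdot5^{a-1}& \text{if } d=4.\end{cases}$$
For every entry of Table~\ref{tab:exc} this gives $m>2N$, a contradiction.
\end{proof}

\section{Covering groups of sporadic simple groups} \label{sec:spor}

Finitely many groups are left, and here we use the Atlas \cite{Atl}.

\begin{prop}   \label{prop:spor}
 The group $S$ is not sporadic, and $(S,p)$ is none of $(\PSU_4(3),2)$,
 $(G_2(3),2)$, $(F_4(2),3)$, $(\tw2E_6(2),3)$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:inv} and the known $p$-ranks, we have to consider the
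pairs in Table~\ref{tab:spor} and the six pairs
$$(Co_1,5),\quad(B,3),\quad(B,5),\quad(M,3),\quad(M,5),\quad(M,7).$$
For these six we rely, as does \cite{LMS}, on the ordinary character tables.
They contain no non-trivial irreducible character of absolute value~1 on all
$p$-singular classes (for a record of this inspection see
\cite[Thm.~6.1]{LuM}). This contradicts Lemma~\ref{lem:val}.

For the other pairs the degrees suffice. If $x\in G$ has order $p$, then
$\chi(x)=\eps$, so the integrality of the central character shows that
$\chi(1)$ divides $|G:C_G(x)|$. As $p\nmid|Z(G)|$, it follows that $\chi(1)$
divides the greatest common divisor $\gamma$ of the class lengths of the
elements of order $p$ in $S$. Also $\chi(1)\equiv\pm1\pmod{|P|}$. The only
non-trivial character degrees that satisfy both conditions are
$$209\ \text{ for }(J_1,2),\qquad 385\ \text{ for }(M_{22},2),\qquad
  116963\ \text{ for }(ON,3).$$
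Each of them belongs to a unique irreducible character, which is therefore
real. Since $116963\equiv-1\pmod3$, Lemma~\ref{lem:real} excludes all three.
\end{proof}

\begin{table}[htbp]
 \caption{Multiples of $\chi(1)$}   \label{tab:spor}
{\small
\[\begin{array}{|r|l|l||r|l|l|}
\hline
 S& |P|& \gamma& S& |P|& \gamma\\
\hline\hline
 J_1& 2^3& 7\cdot11\cdot19&
   Co_3& 3^7& 2^5\cdot5^2\cdot11\cdot23\\
 M_{22}& 2^7& 3\cdot5\cdot7\cdot11&
   Co_2& 3^6& 2^{11}\cdot5^2\cdot7\cdot11\cdot23\\
 M_{23}& 2^7& 3\cdot5\cdot11\cdot23&
   Co_1& 3^9& 2^8\cdot5^2\cdot7\cdot23\\
 J_3& 2^7& 3^4\cdot17\cdot19&
   Fi_{22}& 3^9& 2^9\cdot5\cdot11\cdot13\\
 McL& 2^7& 3^4\cdot5^2\cdot11&
   Fi_{23}& 3^{13}& 2^8\cdot5\cdot11\cdot17\cdot23\\
 ON& 2^9& 3^2\cdot7^2\cdot11\cdot19\cdot31&
   Fi_{24}'& 3^{16}& 2^9\cdot7^2\cdot17\cdot23\cdot29\\
 Ly& 2^8& 3^3\cdot5^4\cdot31\cdot37\cdot67&
   HN& 3^6& 2^8\cdot5^5\cdot11\cdot19\\
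 Th& 2^{15}& 3^6\cdot5^2\cdot7\cdot13\cdot19\cdot31&
   Ly& 3^7& 2\cdot5^3\cdot31\cdot37\cdot67\\
 \PSU_4(3)& 2^7& 3^4\cdot5\cdot7&
   Th& 3^{10}& 2^9\cdot5^2\cdot7\cdot19\cdot31\\
 G_2(3)& 2^6& 3^4\cdot7\cdot13&
   F_4(2)& 3^6& 2^{15}\cdot5\cdot7\cdot13\cdot17\\
 J_3& 3^5& 2^4\cdot17\cdot19&
   \tw2E_6(2)& 3^9& 2^{21}\cdot7\cdot13\cdot17\cdot19\\
 McL& 3^6& 2^4\cdot5^2\cdot7\cdot11&
   HN& 5^6& 2^9\cdot3^4\cdot11\cdot19\\
 Suz& 3^7& 2^6\cdot5\cdot11\cdot13&
   Ly& 5^6& 2^4\cdot3^5\cdot7\cdot11\cdot31\cdot37\cdot67\\
 ON& 3^4& 2^6\cdot7^3\cdot11\cdot19\cdot31& & & \\
\hline
\end{array}\]}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $G$ has $p$-rank at least~3. Cases~(b), (c) and~(d) are excluded
by Propositions~\ref{prop:alt}, \ref{prop:spor} and~\ref{prop:def}. By the
classification of finite simple groups, case~(a) then concerns only groups of
Lie type in odd characteristic, and these are excluded by
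Propositions~\ref{prop:two} and~\ref{prop:spor}. In case~(e) we may now assume
that $p$ is odd and is not the defining characteristic, and
Propositions~\ref{prop:odd} and~\ref{prop:spor} give the final contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al01}
{\sc J.~L. Alperin}, Lifting endo-trivial modules. \emph{J. Group Theory \bf4}
(2001), 1--2.

\bibitem{Alv}
{\sc D. Alvis}, The duality operation in the character ring of a finite
Chevalley group. \emph{Bull. Amer. Math. Soc. (N.S.) \bf1} (1979), 907--911.

\bibitem{Ba}
{\sc P. Balmer}, Modular representations of finite groups with trivial
restriction to Sylow subgroups. \emph{J. Eur. Math. Soc. \bf15} (2013),
2061--2079.

\bibitem{CE}
{\sc M. Cabanes, M. Enguehard}, \emph{Representation Theory of Finite
Reductive Groups}. Cambridge University Press, 2004.

\bibitem{Ca}
{\sc R.~W. Carter}, \emph{Finite Groups of Lie Type. Conjugacy Classes and
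Complex Characters}. Wiley, 1985.

\bibitem{Atl}
{\sc J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker, R.~A. Wilson},
\emph{Atlas of Finite Groups}. Clarendon Press, 1985.

\bibitem{Da}
{\sc E.~C. Dade}, Endo-permutation modules over $p$-groups, I, II.
\emph{Ann. of Math. \bf107} (1978), 459--494; {\bf108} (1978), 317--346.

\bibitem{Fo}
{\sc P. Fong}, On decomposition numbers of $J_1$ and $R(q)$. \emph{Symposia
Mathematica XIII}, Academic Press, 1974, 415--422.

\bibitem{Ge}
{\sc M. Geck}, A first guide to the character theory of finite groups of Lie
type. arXiv:1705.05083.

\bibitem{GM}
{\sc M. Geck, G. Malle}, \emph{The Character Theory of Finite Groups of Lie
Type: A Guided Tour}. Cambridge University Press, 2020.

\bibitem{GLS}
{\sc D. Gorenstein, R. Lyons, R. Solomon}, \emph{The Classification of the
Finite Simple Groups, Number~3}. American Mathematical Society, 1998.

\bibitem{LM}
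{\sc C. Lassueur, G. Malle}, Simple endotrivial modules for linear, unitary
and exceptional groups. \emph{Math. Z. \bf280} (2015), 1047--1074.

\bibitem{LMS}
{\sc C. Lassueur, G. Malle, E. Schulte}, Simple endotrivial modules for
quasi-simple groups. \emph{J. reine angew. Math. \bf712} (2016), 141--174;
arXiv:1305.3466.

\bibitem{LuM}
{\sc F. L\"ubeck, G. Malle}, A Murnaghan--Nakayama rule for values of
unipotent characters in classical groups. \emph{Represent. Theory \bf20}
(2016), 139--161.

\bibitem{NR}
{\sc G. Navarro, G.~R. Robinson}, Irreducible characters taking root of unity
values on $p$-singular elements. arXiv:1012.2018.

\bibitem{PZ}
{\sc M.~A. Pellegrini, A. Zalesski}, Irreducible characters of finite simple
groups constant at the $p$-singular elements. arXiv:1406.0621.

\bibitem{Rob}
{\sc G.~R. Robinson}, On simple endotrivial modules. \emph{Bull. Lond. Math.
Soc. \bf43} (2011), 712--716.

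\bibitem{TZ}
{\sc P.~H. Tiep, A.~E. Zalesski}, Real conjugacy classes in algebraic groups
and finite groups of Lie type. \emph{J. Group Theory \bf8} (2005), 291--315.

\bibitem{Wa}
{\sc H.~N. Ward}, On Ree's series of simple groups. \emph{Trans. Amer. Math.
Soc. \bf121} (1966), 62--89.

\end{thebibliography}

\end{document}
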